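\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,centering,scale=.75]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\PI}{\mathbb P^{\mathrm{Ind}}}
\newcommand{\E}{\mathbb E}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\NN}{\mathcal N}
\newcommand{\NT}{\widetilde{\mathcal N}}
\newcommand{\XX}{\mathcal X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Independent paths and the discrete directed spanning forest}
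\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the vertices of $\Z^d$ be open independently with probability $p$, and join
each open vertex to the $L_1$ nearest open vertex with a larger $d$th co-ordinate.
Roy, Saha and Sarkar proved that this graph is one tree for $d=2,3$, that it has
infinitely many trees for $d\geq4$, and that for $d=2$ its diffusive scaling limit
is the Brownian web. We give a short proof of all three statements. It rests on an
inequality, obtained by inserting one point into a Poisson process, which bounds the
law of two paths that have not met in terms of the law of two independent paths.
\end{abstract}

\section{Introduction}

Join each point of a homogeneous Poisson process in $\R^d$ to the nearest point with
a larger $d$th co-ordinate. The result is the directed spanning forest (DSF) of
Baccelli and Bordenave \cite{BB07}. In the plane it is a tree, by Coupier and Tran
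\cite{CT13}, and it converges to the Brownian web, by Coupier {\it et al.}\/
\cite{CSST21}. Garcia-Sanchez \cite{G25} determined the number of its trees in
higher dimensions.

This paper concerns the lattice version, due to Roy {\it et al.}\/ \cite{RSS16}. Fix
$d\geq2$ and $0<p<1$. Give the vertices $\bw\in\Z^d$ independent uniform $(0,1)$
labels $U_\bw$, and call the elements of $V:=\{\bw:U_\bw<p\}$ {\it open}. For
$\bu\in\Z^d$, let $h(\bu)$ be the open vertex $\bw$ with $\bw(d)>\bu(d)$ for which
$\|\bw-\bu\|_1$ is least, ties being decided in favour of the smallest label. The
{\it discrete DSF}\/ is the graph $G$ on $V$ with edges
$\langle\bu,h(\bu)\rangle$, $\bu\in V$.

For related models in which the steps of a path are independent, Ferrari {\it et
al.}\/ \cite{FLT04} and Gangopadhyay {\it et al.}\/ \cite{GRS04} found a change of
behaviour between dimensions three and four. In $G$ the search for $h(\bu)$ uncovers
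vertices which matter for later steps and for other paths, but the dichotomy
persists.

\begin{theorem}[Roy, Saha and Sarkar]\label{thm:trees}
Almost surely, every component of $G$ is an infinite tree. The number of components
is almost surely one if $d\in\{2,3\}$, and almost surely infinite if $d\geq4$.
\end{theorem}

The second theorem describes the case $d=2$ on large scales. The limit is the
Brownian web $\mathcal W$ of Arratia \cite{A79} and T\'oth and Werner \cite{TW98},
taken in the topology of Fontes {\it et al.}\/ \cite{FINR04}. Let $\Pi$ be the space
of continuous $[-\infty,\infty]$-valued paths $\pi$, each defined at all real times
from a starting time $s_\pi\in[-\infty,\infty]$ onwards, with the metric
\[
d_\Pi(\pi,\pi'):=|\tanh s_\pi-\tanh s_{\pi'}|\vee\sup_{t\geq s_\pi\wedge s_{\pi'}}
\frac{|\tanh\pi(t\vee s_\pi)-\tanh\pi'(t\vee s_{\pi'})|}{1+|t|}.
\]
Let $\mathcal H$ be the space of compact subsets of $\Pi$ with the Hausdorff metric.
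Then $\mathcal W\in\mathcal H$ is the closure of a family of standard coalescing
Brownian motions started from a countable dense subset of $\R^2$.

For $\bu\in\Z^2$, let $\pi^\bu:[\bu(2),\infty)\to\R$ be the curve which interpolates
linearly between $\bu,h(\bu),h^2(\bu),\dotsc$, the second co-ordinate serving as
time. Given $\sigma>0$, put $\pi_n^\bu(t):=\pi^\bu(n^2t)/(n\sigma)$, and let
$\bar\XX_n$ be the closure of $\{\pi_n^\bu:\bu\in V\}$ in $\Pi$.

\begin{theorem}[Roy, Saha and Sarkar]\label{thm:web}
Let $d=2$. For a suitable $\sigma=\sigma(p)>0$, the $\mathcal H$-valued random
variables $\bar\XX_n$ converge in distribution to $\mathcal W$ as $n\to\infty$.
\end{theorem}

The statement in \cite{RSS16} also allows a constant $\gamma$ in the time scale;
here $\gamma=1$.

The proofs in \cite{RSS16} start from regeneration times for several interacting
paths. At these times the difference of two paths is a Markov chain, which is
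studied with a martingale for $d=2$, a Lyapunov function for $d=3$ and a multiscale
coupling for $d\geq4$. The Brownian web limit uses, in addition, a coalescence time
estimate of Coletti {\it et al.}\/ \cite{CFD09} and an analysis of subsequential
limits following Newman {\it et al.}\/ \cite{NRS05}. The papers \cite{CSST21,G25}
also build on joint renewals of interacting paths. Other routes to the Brownian web
use a dual forest \cite{CSST21} or an estimate for three paths \cite{CSST15,CLPZ26}.

We use none of these tools, and need regeneration for one path only. Two arguments
replace them, and we have not found either in the literature. The first is
Proposition \ref{prop:compare}: if two paths avoid each other and have some property
with probability $a$, then two independent paths have that property with
probability at least $ae^{-1/a}$. This reduces coalescence for $d=2,3$ to the
recurrence of a random walk. For $d=2$ it also shows that paths which come close
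coalesce quickly. The second is Proposition \ref{prop:tail}, a recursion which
bounds the tail of the coalescence time with the Brownian constant. With that
constant, the one difficult condition in the criterion of \cite{FINR04} follows from
a first moment computation.

Several ingredients are borrowed. From \cite{RSS16} we take the observation that the
column above a path is unexplored, the resulting regeneration of one path, the
common regenerations of two independent paths, and the plan of adding paths one at a
time in a resampled environment (compare Ferrari {\it et al.}\/ \cite{FFW05}). All
of these are proved again below. Inserting a point is a local modification in the
tradition of Burton and Keane \cite{BK89}, whose method was applied to the planar
DSF in \cite{CT13}. For $d\geq4$ we count intersections of independent paths, as is
customary for uniform spanning forests \cite{P91} and for random walks in random
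environment \cite{BZ08}. Our recursion is related to the density estimate of Bramson
and Griffeath \cite{BG80} for coalescing walks, and to the sharpening of a density
bound by Brownian approximation in \cite{NRS05}. Apart from textbook results, the
only theorem we quote is the criterion of \cite{FINR04}.

Section 2 constructs $G$ from a Poisson process and treats a single path. Section 3
studies two independent paths and proves the comparison inequality. Theorems
\ref{thm:trees} and \ref{thm:web} are proved in Sections 4 and 5 respectively, and
three auxiliary lemmas in the Appendix.

\section{Construction of the process}

We call $\bx(d)$ the {\it level}\/ of $\bx\in\R^d$. The words `above' and `below'
refer to levels and are strict. Put $q:=1-p$. Let $\mu$ be the product of counting
measure on $\Z^d$ and $\log(1/q)$ times Lebesgue measure on $[0,1)$, and let $\NN$
be a Poisson process with intensity $\mu$. We call $\xi=(\bw,a)$ a {\it point}\/ at
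the vertex $\bw$ with {\it mark}\/ $a$; its level is that of $\bw$. Declare $\bw$
open if $\NN$ has a point at $\bw$, and in that case put $U_\bw:=1-q^a$, where $a$
is the smallest mark at $\bw$. This gives $V$ and its labels the correct joint law.

Define the {\it cost}\/ of $\xi=(\bw,a)$ from $\bx\in\R^d$ by
\[
c(\bx,\xi):=\|\bw-\bx\|_1+a\quad\text{if $\bw$ is above $\bx$},\qquad
c(\bx,\xi):=\infty\quad\text{otherwise}.
\]
Almost surely the marks are distinct. So from each $\bx\in\Z^d$ there is a unique
cheapest point of $\NN$, and it lies at $h(\bx)$.

\begin{lemma}\label{lem:box}
Let $\bx\in\Z^d$, and let $\bz\in\R^d$ lie below $h(\bx)$ in the closed axis-parallel
box with opposite corners $\bx$ and $h(\bx)$. Then the cheapest point from $\bx$ is
also the unique cheapest point from $\bz$.
\end{lemma}

\begin{proof}
Let $\xi$ be cheapest from $\bx$. Any other $\zeta\in\NN$ above $\bz$ is above
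$\bx$, so
\[
c(\bz,\xi)=c(\bx,\xi)-\|\bx-\bz\|_1<c(\bx,\zeta)-\|\bx-\bz\|_1\leq c(\bz,\zeta).
\qedhere
\]
\end{proof}

The {\it path}\/ from a vertex $\bu$, open or not, is the sequence
$\bx_i:=h^i(\bu)$, $i\geq0$. Its $i$th {\it step}\/ starts at $\bx_{i-1}$ and
{\it selects}\/ the cheapest point $\xi_i$. The step has {\it length}\/
$r_i:=\|\bx_i-\bx_{i-1}\|_1$ and {\it void region}
\[
B_i:=\{\zeta\in\Z^d\times[0,1):c(\bx_{i-1},\zeta)<c(\bx_{i-1},\xi_i)\},
\]
which contains no point of $\NN$. We say that the step {\it examines}\/ the vertices
in the projection of $B_i\cup\{\xi_i\}$ on $\Z^d$. They lie above $\bx_{i-1}$ and
within distance $r_i$ of it. Two paths {\it meet}\/ if they select a common point,
that is, if $h^i(\bu)=h^j(\bv)$ for some $i,j\geq1$.

We use the Mecke formula \cite[Theorem 4.4]{LP17}: for $k\geq1$ and measurable
$F\geq0$,
\begin{equation}\label{eq:mecke}
\E\sum_{\gamma\subset\NN,\ \#\gamma=k}F(\gamma,\NN\setminus\gamma)
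=\frac1{k!}\int\E F(\{\zeta_1,\dots,\zeta_k\},\NN)\,\mu(d\zeta_1)\cdots\mu(d\zeta_k).
\end{equation}
It yields the following standard resampling property (compare \cite{BB07,CSST21}).
The proof is in the Appendix.

\begin{lemma}\label{lem:resample}
Follow the paths from finitely many fixed vertices for a fixed number of steps, or
until each reaches or passes a fixed level, or forever. Let $\Gamma$ be the set of
points selected and $R$ the union of the void regions; $\Gamma$ determines the steps
and hence $R$. If $\NN'$ is an independent copy of $\NN$, then
\[
\NT:=(\NN\setminus\Gamma)\cup(\NN'\cap R)
\]
has the law of $\NN$ and is independent of $\Gamma$.
\end{lemma}

\begin{remark}\label{rem:agree}
The processes $\NN$ and $\NT$ differ only at vertices examined by the steps that
were followed. So a path built from $\NT$ agrees with the path from the same vertex
built from $\NN$, up to its first step which examines one of those vertices.
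\end{remark}

We now consider one path.

\begin{prop}\label{prop:steps}
For integers $i,m\geq0$ we have $\P(r_{i+1}>m\mid\xi_1,\dots,\xi_i)\leq q^m$.
Consequently, for integers $k\geq1$,
\begin{equation}\label{eq:long}
\P(\text{some step starting below level $\bu(d)+k$ is longer than $m$})\leq kq^m.
\end{equation}
\end{prop}

\begin{proof}
Let $\zeta$ be any point in the vertical column above $\bx_i$. For $1\leq j\leq i$,
\[
c(\bx_{j-1},\xi_j)\leq c(\bx_{j-1},\xi_i)<\|\bx_i-\bx_{j-1}\|_1+1\leq
c(\bx_{j-1},\zeta).
\]
So the first $i$ steps do not examine this column. By Lemma \ref{lem:resample},
given these steps, its vertices are open independently with probability $p$. If one
of the lowest $m$ is open, then $r_{i+1}\leq m$. Finally, \eqref{eq:long} holds
because every step gains at least one level.
\end{proof}

Define
\[
\tau:=\inf\{n\geq1:r_i\leq n-i+1\text{ for all }1\leq i\leq n\},\qquad
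L:=r_1+\dots+r_\tau,
\]
and write $\bx_\tau-\bu=(Y,H)\in\Z^{d-1}\times\Z$. The first $\tau$ steps form the
first {\it block}\/ of the path. They examine only vertices within distance $L$ of
$\bu$, and $\|Y\|_1+H\leq L$. The tail of $\tau$ is controlled by the next lemma,
which is proved in the Appendix.

\begin{lemma}\label{lem:geom}
Let $J_1,J_2,\dotsc$ be independent with $\P(J_i>m)=q^m$ for integers $m\geq0$, and
define $\tau^J$ like $\tau$, with $J_i$ in place of $r_i$. There is $\beta>1$ such
that $\P(\tau^J>n)\leq\beta^{-n}$ for all $n\geq0$.
\end{lemma}

\begin{prop}\label{prop:blocks}
The path is a concatenation of i.i.d.\ blocks, and $L$ has an exponentially decaying
tail. Moreover $\E Y=0$, and $(Y,H)$ takes each of the values $(0,1)$ and
$(\pm\be_j,2)$, $1\leq j<d$, with positive probability, where $\be_j$ denotes the
$j$th unit vector.
\end{prop}

\begin{proof}
By Proposition \ref{prop:steps} and the quantile coupling, applied step by step, we
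may take $r_i\leq J_i$ for all $i$. Then $\tau\leq\tau^J$, and
\[
\P(L>2n/p)\leq\P(\tau^J>n)+\P(J_1+\dots+J_n>2n/p).
\]
Both terms decay exponentially in $n$.

The event $\{\tau=n\}$ is determined by the first $n$ steps. On it,
\[
\bx_{i-1}(d)+r_i\leq\bx_{i-1}(d)+n-i+1\leq\bx_n(d)\qquad(1\leq i\leq n),
\]
so no vertex above $\bx_n$ has been examined. By Lemma \ref{lem:resample}, the path
from $\bx_\tau$, translated to the origin, is independent of the first block and has
the law of the path from $\bo$. Iterating gives i.i.d.\ blocks.

Reflection symmetry gives $\E Y=0$. For $\bu=\bo$, the value $(0,1)$ occurs if
$\be_d$ is open. The value $(\pm\be_j,2)$ occurs if $\pm\be_j+\be_d$ and
$\pm\be_j+2\be_d$ are open, and no other vertex above $\bo$ within distance $2$ is
open.
\end{proof}

We call the starting vertices of the blocks {\it regeneration vertices}, and their
levels {\it regeneration levels}.

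\section{Independent processes and a comparison}

We write $\PI$ for the law under which the paths from $\bu$ and $\bv$ are built from
two independent copies of $\NN$.

\subsection{Independent processes}

\begin{prop}\label{prop:ind}
Let $\bu(d)=\bv(d)$. Under $\PI$, the number of common regeneration vertices of the
two paths is almost surely infinite if $d\leq3$, and has finite mean if $d\geq4$.
\end{prop}

\begin{proof}
Take $\bu(d)=0$. The regeneration levels of the two paths form independent renewal
processes, which are aperiodic because $\P(H=1)>0$. Their common levels again form a
renewal process. By the renewal theorem, the probability that $t$ is a common level
tends to $(\E H)^{-2}>0$ as $t\to\infty$. By the same theorem, the gaps between
common levels are therefore finite, with mean $(\E H)^2$.

At each common level both paths start afresh. So the difference of their first $d-1$
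co-ordinates, observed at these levels, is a random walk $Z$ on $\Z^{d-1}$. Its
visits to $0$ correspond to the common regeneration vertices. Its first increment is
\[
\sum_{k\leq N}Y_k-\sum_{k\leq N'}Y'_k,
\]
where $Y_k,Y_k'$ are the horizontal displacements of the blocks, and $N,N'$ count
the blocks up to the first positive common level. Both $N$ and $N'$ have mean at
most $(\E H)^2$. Each is a stopping time for the blocks of its own path, when the
other path is known in advance. By Wald's first and second identities, the increment
has mean zero and finite variance.

The increment equals $\pm\be_j$ if one path begins with a block $(\pm\be_j,2)$ and
the other with two blocks $(0,1)$, so $Z$ is irreducible. An irreducible random walk
on $\Z^{d-1}$ with mean zero and finite variance is recurrent if $d-1\leq2$ and
transient otherwise \cite[Section 8]{S76}.
\end{proof}

\subsection{Comparison of the joint and independent processes}

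For $t\leq\infty$, consider the steps of the path from $\bu$ which start below level
$t$. Let $\Gamma_t(\bu)$ be the set of points they select, and $R_t(\bu)$ the union
of their void regions.

\begin{prop}\label{prop:compare}
Let $\bu,\bv\in\Z^d$ and $t\leq\infty$. Let $A$ be an event defined in terms of the
pair $(\Gamma_t(\bu),\Gamma_t(\bv))$, and let
$D:=\{\Gamma_t(\bu)\cap\Gamma_t(\bv)=\emptyset\}$. If $a:=\P(A\cap D)>0$, then
\[
\PI(A)\geq a\,e^{-1/a}.
\]
\end{prop}

\begin{proof}
Let $O:=R_t(\bu)\cap R_t(\bv)$. We first show that
\begin{equation}\label{eq:overlap}
\E[\mu(O);D]\leq1.
\end{equation}
Suppose that $D$ occurs. Take $\zeta\in O$, with a mark different from all marks of
$\NN$, and add it to $\NN$. Each of the two paths is unchanged until the first step
whose void region contains $\zeta$, and that step now selects $\zeta$. By $D$, the
points selected earlier by the two paths are distinct. Hence, in $\NN\cup\{\zeta\}$,
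the point $\zeta$ is the lowest point selected by both paths. A configuration has at
most one such point. By \eqref{eq:mecke} with $k=1$,
\begin{align*}
\E[\mu(O);D]
&\leq\int\P\bigl(\zeta\text{ is the lowest common point in }\NN\cup\{\zeta\}\bigr)
\,\mu(d\zeta)\\
&=\E\,\#\{\zeta\in\NN:\zeta\text{ is the lowest common point in }\NN\}\leq1.
\end{align*}

Next apply Lemma \ref{lem:resample} with $\Gamma=\Gamma_t(\bu)$, and let
$\widetilde\Gamma$ be the set $\Gamma_t(\bv)$ computed in $\NT$. The pair
$(\Gamma_t(\bu),\widetilde\Gamma)$ has the law $\PI$. On $D$ we have
\[
\Gamma_t(\bv)\subset\NT\qquad\text{and}\qquad\NT\cap R_t(\bv)=\NN'\cap O.
\]
So on $D$, if $\NN'\cap O=\emptyset$, the steps from $\bv$ select the same points in
$\NT$ as in $\NN$, and $\widetilde\Gamma=\Gamma_t(\bv)$. Given $\NN$, the
probability that $\NN'\cap O=\emptyset$ is $e^{-\mu(O)}$. Jensen's inequality and
\eqref{eq:overlap} now give
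\[
\PI(A)\geq\E\bigl[e^{-\mu(O)};A\cap D\bigr]
\geq a\exp\bigl(-\E[\mu(O)\mid A\cap D]\bigr)\geq a\,e^{-1/a}.\qedhere
\]
\end{proof}

\section{Trees and forest}

We now prove Theorem \ref{thm:trees}. The graph $G$ has no cycle, since a lowest
vertex of a cycle would have two upward edges. Every component contains an infinite
path. Two open vertices lie in the same component exactly when their paths meet.

\subsection{$d=2$ and $d=3$}

Let $\bu(d)=\bv(d)$. Apply Proposition \ref{prop:compare} with $t=\infty$ and
\[
A:=\{h^i(\bu)\neq h^j(\bv)\text{ for all }i,j\geq1\}.
\]
Under $\P$ we have $A=D$, while $\PI(A)=0$ by Proposition \ref{prop:ind}. Hence
$\P(A)=0$. Thus, almost surely, any two paths which start at the same level meet.

If $\bu$ is below $\bv$, let $\bx$ be the last vertex of the path from $\bu$ which
is not above $\bv$. Let $\by$ be the vertex at level $\bv(d)$ in the column of
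$\bx$. Then $h(\by)=h(\bx)$ by Lemma \ref{lem:box}, and the path from $\by$ meets
the path from $\bv$. So $G$ is connected. \qed

\subsection{$d\geq4$}

Let $g(\bw)$ be the probability that $\bw$ is a regeneration vertex of the path from
$\bo$, and $f(\bw)$ the probability that this path examines $\bw$. The sum
$\sum_\bw g(\bw)^2$ is the mean number of common regeneration vertices of two
independent paths from $\bo$. It is finite by Proposition \ref{prop:ind}. Summing
over blocks,
\[
f(\bw)\leq\sum_{\by}g(\by)\,\P(L\geq\|\bw-\by\|_1).
\]
By Proposition \ref{prop:blocks}, this is the convolution of $g\in\ell^2(\Z^d)$ with
a summable function. Hence $f\in\ell^2(\Z^d)$.

Apply Lemma \ref{lem:resample} to the whole path from $\bu$. By Remark
\ref{rem:agree}, the paths from $\bu$ and $\bv$ can meet only if some vertex is
examined both by the path from $\bu$ and by the path from $\bv$ built from $\NT$.
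These last two are independent, so
\[
\P(\text{the paths from $\bu$ and $\bv$ meet})\leq\sum_\bw f(\bw-\bu)f(\bw-\bv).
\]
Since $f\in\ell^2(\Z^d)$, the right side tends to $0$ as $\|\bu-\bv\|_1\to\infty$.
Given $m$ and $\epsilon>0$, we can therefore choose $m$ vertices so far apart that,
with probability at least $1-\epsilon$, no two of their paths meet. After their
first steps these paths lie in $m$ distinct components of $G$. As $m$ and $\epsilon$
are arbitrary, the theorem follows. \qed

\section{Brownian web}

In this section $d=2$ and $\sigma^2:=\E[Y^2]/\E H$, which is positive and finite by
Proposition \ref{prop:blocks}. For $K\in\mathcal H$ put
\[
\eta_K(t_0,t;a,b):=\#\{\pi(t_0+t):\pi\in K,\ s_\pi\leq t_0,\ \pi(t_0)\in[a,b]\}.
\]
Theorem \ref{thm:web} will follow from this criterion.

\begin{theorem}[{\cite[Theorem 2.2]{FINR04}}]\label{thm:FINR}
Let $K_n$ be $\mathcal H$-valued random variables with non-crossing paths, and let
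$\mathcal D\subset\R^2$ be countable and dense. Then $K_n\Rightarrow\mathcal W$
provided that the following hold.
\begin{itemize}
\item[$(I_1)$] There are $\theta_n^\bz\in K_n$, $\bz\in\R^2$, such that for any
$\bz^1,\dots,\bz^k\in\mathcal D$ the paths
$\theta_n^{\bz^1},\dots,\theta_n^{\bz^k}$ converge jointly in distribution to
standard coalescing Brownian motions from $\bz^1,\dots,\bz^k$.
\item[$(B_1)$] For each $t>0$,
$\limsup_n\sup_{a,t_0}\P(\eta_{K_n}(t_0,t;a,a+\epsilon)\geq2)\to0$ as
$\epsilon\downarrow0$.
\item[$(B_2)$] For each $t>0$,
$\limsup_n\sup_{a,t_0}\P(\eta_{K_n}(t_0,t;a,a+\epsilon)\geq3)=o(\epsilon)$ as
$\epsilon\downarrow0$.
\end{itemize}
\end{theorem}

We first note that {\it two curves $\pi^\bu,\pi^\bv$ which agree at some time agree
at all later times}. Indeed, a common point $\bz$ of their graphs lies on half-open
segments $[\bx,h(\bx))$ and $[\by,h(\by))$ of the two curves. By Lemma
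\ref{lem:box}, $h(\bx)=h(\by)$, so both curves continue along the segment from $\bz$
to this vertex. In particular the curves do not cross, and neither do their limits.
The closure in the definition of $\bar\XX_n$ is dealt with by the next lemma, which
is proved in the Appendix.

\begin{lemma}\label{lem:closure}
Almost surely $\bar\XX_n$ is compact, and any path of $\bar\XX_n$ which is finite at
a time $t_0\in\R$ coincides from $t_0$ onwards with $\pi_n^\bu$ for some $\bu\in V$.
\end{lemma}

\subsection{Verification of $(I_1)$}

In this subsection $n$ may tend to infinity through real values. For $\bu_n\in\Z^2$
we write $\bu_n\rightsquigarrow\bz$ if
$(\bu_n(1)/(n\sigma),\bu_n(2)/n^2)\to\bz\in\R^2$.

\begin{prop}\label{prop:one}
If $\bu_n\rightsquigarrow\bz$, then $\pi_n^{\bu_n}$ converges in distribution to a
standard Brownian motion from $\bz$.
\end{prop}

\begin{proof}
By translation we may take $\bu_n=\bo$. Let $(Y_k,H_k,L_k)$ describe the $k$th
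block. Donsker's theorem for $\sum Y_k$ and the law of large numbers for $\sum H_k$
give the result for the curve which interpolates between the regeneration vertices.
During the $k$th block this curve is within $2L_k$ of $\pi^\bo$. Finally
$\max_{k\leq Cn^2}L_k/n\to0$ in probability for every $C$, by Proposition
\ref{prop:blocks}.
\end{proof}

The comparison inequality shows that paths which come close coalesce quickly.

\begin{prop}\label{prop:stick}
Let $\bu_n\rightsquigarrow\bz$, $\bv_n\rightsquigarrow\bz'$ and
$\bz(2)\vee\bz'(2)<s<t$. Let $M_n$ be the minimum of
$|\pi_n^{\bu_n}-\pi_n^{\bv_n}|$ over the times up to $s$ at which both are defined.
Then
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}
\P\bigl(M_n\leq\delta,\ \pi_n^{\bu_n}(t)\neq\pi_n^{\bv_n}(t)\bigr)=0.
\]
\end{prop}

\begin{proof}
Fix $t'\in(s,t)$. Let $A_n$ be the event that $M_n\leq\delta$ and
$\pi_n^{\bu_n}-\pi_n^{\bv_n}$ has no zero up to time $t'$. It is determined by
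$\Gamma_{n^2t'}(\bu_n)$ and $\Gamma_{n^2t'}(\bv_n)$. Let $D_n$ be the event that
these two sets are disjoint. The event in the statement implies $A_n$. It also
implies $D_n$, unless a step starting below level $n^2t'$ ends above level $n^2t$,
and this exception has probability $o(1)$ by \eqref{eq:long}. Since $ae^{-1/a}$ is
positive and increasing for $a>0$, Proposition \ref{prop:compare} shows that it
suffices to prove $\lim_{\delta\downarrow0}\limsup_n\PI(A_n)=0$.

By Proposition \ref{prop:one} and the portmanteau theorem, $\limsup_n\PI(A_n)$ is at
most the probability that independent Brownian motions from $\bz$ and $\bz'$ come
within distance $\delta$ by time $s$, while their difference does not take both
strictly positive and strictly negative values by time $t'$. As $\delta\downarrow0$,
this decreases to the probability that they touch by time $s$ without crossing by
time $t'$, which is $0$.
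\end{proof}

\begin{prop}\label{prop:many}
If $\bu_n^j\rightsquigarrow\bz^j$ for $1\leq j\leq k$, then the paths
$\pi_n^j:=\pi_n^{\bu_n^j}$ converge jointly in distribution to standard coalescing
Brownian motions from $\bz^1,\dots,\bz^k$.
\end{prop}

\begin{proof}
We use induction on $k$, starting from Proposition \ref{prop:one}. Apply Lemma
\ref{lem:resample} to the whole of the first $k-1$ paths, and let $\tilde\pi_n$ be
the scaled path from $\bu_n^k$ built from $\NT$. The sequence
$(\pi_n^1,\dots,\pi_n^k,\tilde\pi_n)$ is tight, since its co-ordinates are. Let
$(W^1,\dots,W^{k-1},X,B)$ be a subsequential limit. Then $W^1,\dots,W^{k-1}$ are
coalescing Brownian motions, and $B$ is an independent Brownian motion from $\bz^k$.
Let $\kappa$ be the first time at which $B$ touches one of the $W^j$. By the
definition of coalescing Brownian motions, we must show that $X$ equals $B$ up to
time $\kappa$ and afterwards follows the path which was touched.

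Fix a rational $t>\bz^k(2)$. By \eqref{eq:long}, with probability tending to $1$,
all steps of these $k+1$ paths which start below level $n^2(t+1)$ have length at
most $\sqrt n$. Remark \ref{rem:agree} then leaves two possibilities. Either
$\pi_n^k=\tilde\pi_n$ up to time $t$, or the graph of $\tilde\pi_n$ up to time $t$
comes within distance $O(n^{-1/2})$ of the graph of some $\pi_n^j$ with $j<k$. In
the limit, almost surely, either $X=B$ up to time $t$ or $\kappa\leq t$. Hence $X=B$
up to time $\kappa$.

For $j<k$ and rational $s<t$, Proposition \ref{prop:stick} and the portmanteau
theorem show that the event that $X$ touches $W^j$ before time $s$ while
$X(t)\neq W^j(t)$ has probability $0$. So once $X$ touches $W^j$ it follows $W^j$.
\end{proof}

To obtain $(I_1)$, take
$\bu_n:=(\lfloor n\sigma\bz(1)\rfloor,\lfloor n^2\bz(2)\rfloor)$ and
$\theta_n^\bz:=\pi_n^{h(\bu_n)}\in\bar\XX_n$. The law of $h(\bu_n)-\bu_n$ does not
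depend on $n$, so $d_\Pi(\theta_n^\bz,\pi_n^{\bu_n})\to0$ in probability.
Proposition \ref{prop:many} now applies.

We record a consequence for two paths. For integers $m\geq0$ put
\[
\psi(m,t):=\P\bigl(\pi^{(0,0)}(t)\neq\pi^{(m,0)}(t)\bigr),\qquad\text{and let}\quad
\Theta(x):=\frac1{\sqrt\pi}\int_0^xe^{-y^2/4}\,dy.
\]
By the reflection principle, two independent Brownian motions started at distance
$x$ have not met by time $t$ with probability $\Theta(x/\sqrt t)$.

\begin{cor}\label{cor:psi}
If $m_n/(n\sigma)\to x\in[0,\infty)$ and $t>0$, then
$\psi(m_n,n^2t)\to\Theta(x/\sqrt t)$. Moreover, there is a function
$\varepsilon(t)\geq0$, tending to $0$ as $t\to\infty$, such that
\begin{equation}\label{eq:uniform}
\psi(m,t)\leq\frac{m}{\sigma\sqrt{\pi t}}+\varepsilon(t)\qquad\text{for all }m\geq0.
\end{equation}
\end{cor}

\begin{proof}
The lower limit is at least $\Theta(x/\sqrt t)$ by Proposition \ref{prop:many} and
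the portmanteau theorem. For $0<s<t$ and $\delta>0$, the same two results give
$\limsup_n\P(M_n\geq\delta)\leq\Theta(x/\sqrt s)$. By Proposition \ref{prop:stick},
the upper limit of $\psi(m_n,n^2t)$ is thus at most $\Theta(x/\sqrt s)$. Now let
$s\uparrow t$.

If \eqref{eq:uniform} failed, there would be $t_i\to\infty$ and $m_i$ with
$\psi(m_i,t_i)-m_i/(\sigma\sqrt{\pi t_i})$ bounded below by a positive constant. As
$\psi\leq1$, the ratio $m_i/\sqrt{t_i}$ would be bounded. A convergent subsequence
would contradict the first assertion with $n=\sqrt{t_i}$, because
$\Theta(x)\leq x/\sqrt\pi$.
\end{proof}

\subsection{Verification of $(B_1)$ and $(B_2)$}

The remaining task is to remove the error term from \eqref{eq:uniform} when $m=1$.

\begin{prop}\label{prop:tail}
$\displaystyle\limsup_{t\to\infty}\sqrt t\,\psi(1,t)\leq\frac1{\sigma\sqrt\pi}$.
\end{prop}

Let us first deduce $(B_1)$ and $(B_2)$. Fix $t,\epsilon>0$, and put
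$m:=\lceil n\sigma\epsilon\rceil+1$. By invariance under translations of $\Z^2$, we
may assume that $n\sigma a$ and $n^2t_0$ lie in $[0,1)$.

Consider a path counted by $\eta:=\eta_{\bar\XX_n}(t_0,t;a,a+\epsilon)$. By Lemma
\ref{lem:closure}, its unscaled version passes through some
$\bz\in[0,m]\times[0,1)$ on a segment $[\bx,h(\bx))$, and then follows the path from
$\bx$. Lemma \ref{lem:box} applies to the vertex $(j,0)$ with
$j=\lfloor\bz(1)\rfloor$, and gives $h(j,0)=h(\bx)$. Outside an event of probability
at most $(m+1)q^{\lfloor n^2t\rfloor}=o(1)$, none of $h(0,0),\dots,h(m,0)$ is above
level $n^2t$. In that case every counted path agrees from level $n^2t$ onwards with
one of $\pi^{(0,0)},\dots,\pi^{(m,0)}$. Therefore
\[
\eta\leq1+N,\qquad\text{where }
N:=\#\{0\leq j<m:\pi^{(j,0)}(n^2t)\neq\pi^{(j+1,0)}(n^2t)\}.
\]
Neither $N$ nor the exceptional event depends on $a$ or $t_0$.

Since the curves do not cross, $\P(N\geq1)=\psi(m,n^2t)$. This tends to
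$\Theta(\epsilon/\sqrt t)$ by Corollary \ref{cor:psi}, which gives $(B_1)$. Also
$\E N=m\,\psi(1,n^2t)$ and $\P(N\geq2)\leq\E N-\P(N\geq1)$. So Proposition
\ref{prop:tail} gives
\[
\limsup_{n\to\infty}\P(N\geq2)\leq\frac{\epsilon}{\sqrt{\pi t}}
-\Theta\Bigl(\frac\epsilon{\sqrt t}\Bigr)=O(\epsilon^3),
\]
which is $(B_2)$. Theorem \ref{thm:web} is thus reduced to Proposition
\ref{prop:tail}.

\begin{proof}[Proof of Proposition \ref{prop:tail}]
As $\psi(1,t)$ is non-increasing, it is enough to consider large integers $t$. Fix
$\delta\in(0,1)$ and put
\[
s:=\lfloor\delta t\rfloor,\qquad\ell:=\lfloor t^{1/5}\rfloor,\qquad t':=t-s-\ell.
\]
We restart the two curves just after time $s$. Their gap at that time is
$\Delta:=\pi^{(1,0)}(s)-\pi^{(0,0)}(s)\geq0$. The variable $\pi^{(0,0)}(s)$ is
integrable by Proposition \ref{prop:steps}, and $\pi^{(1,0)}(s)-1$ has the same law.
Hence
\begin{equation}\label{eq:gap}
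\E\Delta=1\qquad\text{and}\qquad\P(\Delta>0)=\psi(1,s).
\end{equation}

Let $F_k$ be the event that all steps of the two paths which start below level $k$
have length at most $\ell$. By \eqref{eq:long}, $\P(F_{s+\ell}^c)\leq2tq^\ell$. On
$F_{s+\ell}$ both curves have slope at most $\ell$ in absolute value up to time
$s+\ell$. So at that time they lie between the integers
\[
j_-:=\lfloor\pi^{(0,0)}(s)\rfloor-\ell^2\qquad\text{and}\qquad
j_+:=\lceil\pi^{(1,0)}(s)\rceil+\ell^2.
\]
If moreover they differ at time $t$, then $\Delta>0$ and, by non-crossing, the
curves from $(j_-,s+\ell)$ and $(j_+,s+\ell)$ differ at time $t$.

The event $F_s\supset F_{s+\ell}$, and the values of $\Delta$ and $j_\pm$ on it, are
determined by the points at levels up to $s+\ell$. Paths started at level $s+\ell$
use only the points above that level. Since $j_+-j_-\leq\Delta+2\ell^2+2$, we obtain
from \eqref{eq:uniform} and \eqref{eq:gap} that
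\begin{align*}
\psi(1,t)&\leq2tq^\ell+\E\bigl[\psi(j_+-j_-,t');\,F_s\cap\{\Delta>0\}\bigr]\\
&\leq2tq^\ell+\frac1{\sigma\sqrt{\pi t'}}
+\Bigl(\frac{2\ell^2+2}{\sigma\sqrt{\pi t'}}+\varepsilon(t')\Bigr)\psi(1,s).
\end{align*}
The coefficient of $\psi(1,s)$ tends to $0$. In terms of
$\alpha(t):=\sqrt t\,\psi(1,t)$, this says that, as $t\to\infty$,
\[
\alpha(t)\leq\frac{1+o(1)}{\sigma\sqrt{\pi(1-\delta)}}
+o(1)\,\alpha(\lfloor\delta t\rfloor).
\]
In particular $\alpha(t)\leq C+\frac12\alpha(\lfloor\delta t\rfloor)$ for some $C$
and all large $t$, so $\alpha$ is bounded, by induction. The last term of the
display therefore tends to $0$. Letting $t\to\infty$ and then $\delta\downarrow0$
completes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:resample}]
Suppose first that finitely many steps are followed. Call a finite set $\gamma$ of
points {\it admissible}\/ if the prescribed steps can be carried out in the
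configuration $\gamma$ alone, and select all its points. Let $R(\gamma)$ be the
union of the resulting void regions. For $\gamma\subset\NN$, we have $\Gamma=\gamma$
exactly when $\gamma$ is admissible and $\NN\setminus\gamma$ has no point in
$R(\gamma)$. So by \eqref{eq:mecke}, for measurable $F\geq0$,
\[
\E F(\Gamma,\NN\setminus\Gamma)=\sum_{k\geq0}\frac1{k!}
\int_{\gamma\text{ admissible}}
\E\bigl[F(\gamma,\NN);\,\NN\cap R(\gamma)=\emptyset\bigr]\,\mu^{\otimes k}(d\gamma).
\]
Thus, given $\Gamma$, the set $\NN\setminus\Gamma$ is a Poisson process conditioned
to have no point in $R$. This is a Poisson process on the complement of $R$. Adding
$\NN'\cap R$ gives the law of $\NN$, whatever the value of $\Gamma$.

If the paths are followed forever, the restriction of $\NT$ to levels up to $t$ is
the same as when they are stopped at level $t$. This restriction therefore has the
right law, and is independent of the steps starting below level $t$. Let
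$t\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
If $\tau^J>n\geq1$, there is a last index $i\leq n$ with $J_i>n-i+1$. The event that
this index is $n-k+1$ has probability
\[
a_k:=q^k\prod_{j=1}^{k-1}(1-q^j),
\]
and is independent of $J_1,\dots,J_{n-k}$, which determine whether $\tau^J>n-k$.
Hence
\[
\P(\tau^J>n)\leq\sum_{k=1}^na_k\,\P(\tau^J>n-k).
\]
By telescoping, $\sum_{k\geq1}a_k=1-\prod_{j\geq1}(1-q^j)<1$. Since $a_k\leq q^k$,
there is $\beta>1$ with $\sum_{k\geq1}a_k\beta^k\leq1$. The claim follows by
induction on $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:closure}]
By Proposition \ref{prop:steps} and the Borel--Cantelli lemma,
$\|h(\bx)-\bx\|_1\leq\|\bx\|_1/2$ for all but finitely many $\bx$. So only finitely
many edges meet any bounded set, and their slopes are bounded there. For fixed $n$,
the functions $t\mapsto\tanh\pi(t\vee s_\pi)/(1+|t|)$, with $\pi=\pi_n^\bu$ and
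$\bu\in V$, are therefore equicontinuous. They also vanish uniformly at infinity.
Compactness follows from the Arzel\`a--Ascoli theorem.

Let $\pi_n^{\bu_k}\to\pi$ as $k\to\infty$, where $\bu_k\in V$, $s_\pi\leq t_0$ and
$\pi(t_0)$ is finite. The possible starting times form a discrete set, so
$\pi_n^{\bu_k}$ starts by time $t_0$ for large $k$. Only finitely many edges pass
near $(\pi(t_0),t_0)$, so $\pi_n^{\bu_k}(t_0)=\pi(t_0)$ for large $k$. These curves
then coincide from time $t_0$ onwards with each other, and hence with $\pi$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{A79} R. Arratia. {\it Coalescing Brownian motions on the line}. Ph.D.
thesis, University of Wisconsin, Madison, 1979.

\bibitem{BB07} F. Baccelli and C. Bordenave. The radial spanning tree of a Poisson
point process. {\it Ann. Appl. Probab.} {\bf 17} (2007), 305--359.

\bibitem{BZ08} N. Berger and O. Zeitouni. A quenched invariance principle for
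certain ballistic random walks in i.i.d.\ environments. In {\it In and Out of
Equilibrium 2}, Birkh\"auser, 2008. arXiv:math/0702306.

\bibitem{BG80} M. Bramson and D. Griffeath. Asymptotics for interacting particle
systems on $\Z^d$. {\it Z. Wahrsch. Verw. Gebiete} {\bf 53} (1980), 183--196.

\bibitem{BK89} R. M. Burton and M. Keane. Density and uniqueness in percolation.
{\it Comm. Math. Phys.} {\bf 121} (1989), 501--505.

\bibitem{CLPZ26} G. Chen, X. Li, E. B. Procaccia and Y. Zong. A Brownian web
invariance principle: localized disturbance flows and Hastings--Levitov(0).
arXiv:2611.22175.

\bibitem{CFD09} C. F. Coletti, L. R. G. Fontes and E. S. Dias. Scaling limit for a
drainage network model. {\it J. Appl. Probab.} {\bf 46} (2009), 1184--1197.

\bibitem{CSST15} D. Coupier, K. Saha, A. Sarkar and V. C. Tran. Collision times of
random walks and applications to the Brownian web. arXiv:1508.06919.

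\bibitem{CSST21} D. Coupier, K. Saha, A. Sarkar and V. C. Tran. The 2d-directed
spanning forest converges to the Brownian web. {\it Ann. Probab.} {\bf 49} (2021),
435--484.

\bibitem{CT13} D. Coupier and V. C. Tran. The 2D-directed spanning forest is almost
surely a tree. {\it Random Structures Algorithms} {\bf 42} (2013), 59--72.

\bibitem{FFW05} P. A. Ferrari, L. R. G. Fontes and X.-Y. Wu. Two-dimensional Poisson
trees converge to the Brownian web. {\it Ann. Inst. H. Poincar\'e Probab. Statist.}
{\bf 41} (2005), 851--858.

\bibitem{FLT04} P. A. Ferrari, C. Landim and H. Thorisson. Poisson trees, succession
lines and coalescing random walks. {\it Ann. Inst. H. Poincar\'e Probab. Statist.}
{\bf 40} (2004), 141--152.

\bibitem{FINR04} L. R. G. Fontes, M. Isopi, C. M. Newman and K. Ravishankar. The
Brownian web: characterization and convergence. {\it Ann. Probab.} {\bf 32} (2004),
2857--2883.

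\bibitem{GRS04} S. Gangopadhyay, R. Roy and A. Sarkar. Random oriented trees: a
model of drainage networks. {\it Ann. Appl. Probab.} {\bf 14} (2004), 1242--1266.

\bibitem{G25} T. Garcia-Sanchez. The directed spanning forest: coalescence versus
dimension. arXiv:2507.13289.

\bibitem{LP17} G. Last and M. Penrose. {\it Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem{NRS05} C. M. Newman, K. Ravishankar and R. Sun. Convergence of coalescing
nonsimple random walks to the Brownian web. {\it Electron. J. Probab.} {\bf 10}
(2005), 21--60.

\bibitem{P91} R. Pemantle. Choosing a spanning tree for the integer lattice
uniformly. {\it Ann. Probab.} {\bf 19} (1991), 1559--1574.

\bibitem{RSS16} R. Roy, K. Saha and A. Sarkar. Random directed forest and the
Brownian web. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 52} (2016),
1106--1143. arXiv:1301.3766.

\bibitem{S76} F. Spitzer. {\it Principles of Random Walk}, second edition. Springer,
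1976.

\bibitem{TW98} B. T\'oth and W. Werner. The true self-repelling motion. {\it Probab.
Theory Related Fields} {\bf 111} (1998), 375--452.

\end{thebibliography}

\end{document}
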